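# Optimal regularity for systems of parabolic variational inequalities

Claude

*Autonomous unpublished manuscript*

In this paper, we determine the interior regularity of the solutions $u:[0,T]\times\mathbb R^d\to\mathbb R^k$ of the system

$$\frac{\partial u}{\partial t}+\mathcal L_tu+f(t,x,u)\in\partial\varphi(u),$$

where $\mathcal L_t$ is a nondegenerate diffusion operator and $\varphi:\mathbb R^k\to(-\infty,+\infty]$ is an arbitrary proper convex lower semicontinuous function. We show that, in the space variable, $u$ is of class $C^{1,1/2}$ and $\varphi(u)$ is Lipschitz, with estimates independent of $\varphi$. For $k\ge2$ the exponent $1/2$ is optimal, and the scalar $W^{2,p}$ theory fails for every $p>2$.

For the heat operator and the indicator of an arbitrary closed convex set, the optimal modulus of continuity of the gradient is $r\sqrt{\log(1/r)}$. As an application, the viscosity solution given by the Feynman–Kac formula is a strong solution, and the process $Z$ of the associated backward equation is continuous.

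*Keywords:* Feynman–Kac formula; optimal regularity; subdifferential operators; systems of variational inequalities

## 1. Introduction

Backward stochastic differential equations reflected in a convex set were solved by A. Gegout-Petit and E. Pardoux [9], and those with a general subdifferential by E. Pardoux and A. Răşcanu [19]. L. Maticiuc, E. Pardoux, A. Răşcanu and A. Zălinescu [18] identified the associated function of $(t,x)$ as a viscosity solution of a system of variational inequalities. Their notion of solution requires only continuity. It leaves open how smooth the solution really is when the diffusion is nondegenerate.

For a single equation the answer is classical. H. Brezis and W. Strauss [4] bound the multivalued term in $L^p$ by the data, whatever $\varphi$ is. For bounded data this gives second derivatives in every $L^p$, $p<\infty$, and a gradient which is Hölder continuous of every order less than one. For the obstacle problem, J. Frehse [8] proved that the second derivatives are bounded. The continuity of $Z$ for scalar reflected equations is due to J. Ma and J. Zhang [17].

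The scalar $L^p$ bound rests on the monotonicity of $|\varphi'|^{p-2}\varphi'$, which is lost for systems unless $p=2$. For general $\varphi$ one has the $L^2$ theory of monotone operators [3], and finer results concern particular potentials. Convex constraints were studied by S. Hildebrandt and K.-O. Widman [11], and by T. Klimsiak, A. Rozkosz and L. Słomiński [12]. Bounded second derivatives were obtained by O. Savin and H. Yu [20] for ordered membranes, and by A. Figalli, S. Kim and H. Shahgholian [7] for continuous maps with smooth constraints (see also Y. Liu [16]). L. Du, X. Tang and C. Wang [5] recently did the same for the potential $\varphi(y)=|y|$ of [2]. L.C. Evans, O. Kneuss and H. Tran [6] allow quasiconvex principal parts and potentials which blow up at the boundary of a convex set. They obtain $C^{1,\alpha}$ regularity, $\alpha<1/4$, on an open set of full measure. To our knowledge, for general $\varphi$ and $d\ge2$, the continuity of the gradient was not known even for $\Delta u\in\partial\varphi(u)$.

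Our aim is to settle the question for every convex $\varphi$ and in all dimensions. The answer, $C^{1,1/2}$, differs from the scalar one.

The proof centers on $\Phi=\varphi(u)$. If $u$ were affine, $\Phi$ would be convex, and its difference quotients at a point would decrease with the scale. In general, each dyadic scale adds an error, which pairs the subgradient with a second difference of $u$. We show that the subgradient at one scale is almost orthogonal to the second differences at most larger scales. Since $\mathbb R^k$ has only $k$ independent directions, the errors are summable. Hence $\Phi$ is Lipschitz, and this yields a sharp Morrey estimate for the second derivatives of $u$.

Section 2 contains the statements. The regularity theorem is proved in Section 3 and its optimality in Section 4. Section 5 treats convex constraints, and Section 6 returns to the backward stochastic equation.

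## 2. Main results

We are concerned with the system

$$\begin{cases}\partial_tu+\mathcal L_tu+f(t,x,u)\in\partial\varphi(u),&t\in[0,T),\ x\in\mathbb R^d,\\ u(T,x)=h(x),&x\in\mathbb R^d,\end{cases}\tag{1}$$

where $(\mathcal L_tu)_i=\frac12\operatorname{Tr}[\sigma\sigma^*D^2u_i]+\langle b,Du_i\rangle$ and $D$ denotes differentiation in $x$.

For $z=(t,x)$ and $r>0$, put

$$\|z\|=|t|^{1/2}+|x|,\qquad r\circ z=(r^2t,rx),\qquad Q_r=(-r^2,r^2)\times B_r,\qquad Q_r(z)=z+Q_r.$$

We write $[v]_A$ for the mean of $v$ over $A$, and

$$|\mathcal Du|^2=|\partial_tu|^2+|D^2u|^2 .$$

The space $\mathcal W(Q)$ consists of the maps $u$ with $u,Du,D^2u,\partial_tu\in L^2(Q)$.

Since regularity is a local matter, we first consider

$$\partial_tu+\sum_{i,j=1}^da_{ij}\,\partial_{ij}u+F\in\partial\varphi(u)\qquad\text{in }Q_1 .\tag{2}$$

**Definition 1.** *A strong solution of (2) is a map $u\in\mathcal W(Q_1)$, with values in $\mathbb R^k$, for which (2) holds almost everywhere.*

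Our hypotheses involve constants $\Lambda\ge1$, $\theta\in(0,1]$ and $p\in(2(d+2),\infty]$.

(H.1) The matrix $a$ is symmetric, $\Lambda^{-1}I\le a\le\Lambda I$, and $|a(z)-a(z')|\le\Lambda\|z-z'\|^\theta$.

(H.2) The function $F$ is measurable and $|F|\le F_0+\Lambda|Du|$, with $F_0\in L^p(Q_1)$.

(H.3) The function $\varphi:\mathbb R^k\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.

**Theorem 2 (Regularity).** *Let $u$ be a strong solution of (2), assume (H.1)–(H.3), and put $K=\|u\|_{L^2(Q_1)}+\|F_0\|_{L^p(Q_1)}$. After modification of $u$ on a null set, for all $z=(t,x)$ and $z'=(t',x')$ in $Q_{1/2}$:*

(a) $[|\mathcal Du|^2]_{Q_r(z)}\le CK^2/r$ *for* $0<r\le1/4$;

(b) $|u(z)|+|Du(z)|\le CK$, *and*
$$|Du(z)-Du(z')|\le CK\|z-z'\|^{1/2},\qquad |u(t,x)-u(t',x)|\le CK|t-t'|^{3/4};$$

(c) $\varphi(u(z))$ *is finite, and* $|\varphi(u(z))-\varphi(u(z'))|\le CK^2\|z-z'\|$.

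*The constant $C$ depends only on $d,k,\Lambda,\theta,p$. In particular, it does not depend on $\varphi$.*

The theorem includes elliptic systems, whose solutions are the stationary solutions of (2). The modulus of continuity of the gradient cannot be improved at all.

**Theorem 3 (Optimality).** *Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)/\sqrt r\to0$ as $r\to0$. There exist a function $\varphi$ on $\mathbb R^2$ satisfying (H.3) and a solution $u\in H^2_{\rm loc}(\mathbb R;\mathbb R^2)$ of $u''\in\partial\varphi(u)$ such that, on every neighborhood of $0$,*

$$\sup_{x\ne y}\frac{|u'(x)-u'(y)|}{\omega(|x-y|)}=\infty\qquad\text{and}\qquad u''\notin L^s\ \text{ for every }s>2 .$$

Adding dummy variables and zero components gives examples for all $d\ge1$ and $k\ge2$.

For pure constraints the solution is smoother, but the analogue of Frehse's theorem is false.

**Theorem 4 (Convex constraints).** *Let $a=I$, let $\varphi$ be the indicator of a closed convex set $\mathcal C\subset\mathbb R^k$, and let $F$ be $\theta$-Hölder continuous with respect to $\|\cdot\|$. Every strong solution of (2) satisfies, for $z,z'\in Q_{1/2}$ and $r=\|z-z'\|$,*

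$$|Du(z)-Du(z')|\le C(d,k,\theta)\big(\|u\|_{L^2(Q_1)}+\|F\|_{C^\theta(Q_1)}\big)\,r\sqrt{\log(4/r)} .$$

*For $d=2$ and $k=5$, there are a compact convex set $\mathcal C$, a Lipschitz function $F$ and a stationary solution such that $|Du(x)-Du(0)|\ge c|x|\sqrt{\log(1/|x|)}$ with $c>0$.*

For problem (1) we use the setting of [18], with the growth of $f$ made explicit.

(H.4) The coefficients $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ and $\sigma:[0,T]\times\mathbb R^d\to\mathbb R^{d\times d}$ are Lipschitz.

(H.5) The function $f$ is continuous and, for some $L,m\ge0$,
$$\langle y-y',f(t,x,y)-f(t,x,y')\rangle\le L|y-y'|^2,\qquad |f(t,x,y)|\le L(1+|x|^m+|y|).$$

(H.6) The function $h$ is continuous, and $|h|+|\varphi(h)|$ has polynomial growth.

Let $X=X^{t,x}$ be the diffusion with coefficients $b,\sigma$, started from $x$ at time $t$ and driven by a Brownian motion $W$. By [18, Section 4], there is a unique square integrable, progressively measurable triple $(Y,Z,U)$ such that

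$$Y_s+\int_s^TU_r\,dr=h(X_T)+\int_s^Tf(r,X_r,Y_r)\,dr-\int_s^TZ_r\,dW_r,\qquad U\in\partial\varphi(Y)\ \text{ a.e.}\tag{3}$$

Moreover, $u(t,x):=Y_t^{t,x}$ is continuous, $Y_s=u(s,X_s)$, and $u$ is a viscosity solution of (1).

**Theorem 5 (Representation).** *Assume (H.3)–(H.6), and let $\mathcal O\subset(0,T)\times\mathbb R^d$ be the open set where $\sigma$ is invertible. Then $u\in\mathcal W_{\rm loc}(\mathcal O)$, the inclusion in (1) holds a.e. in $\mathcal O$, and $u$ has the regularity of Theorem 2 locally in $\mathcal O$. Furthermore,*

$$Z_s=(Du\,\sigma)(s,X_s)\qquad\text{a.e. on }\{(s,X_s)\in\mathcal O\}.$$

*In particular, if $\sigma$ is everywhere invertible, $Z$ has a version with continuous paths on $(t,T)$.*

## 3. Proof of the regularity theorem

### 3.1. Auxiliary results

Let $\mathcal H=\partial_t+\Delta$ and $\mathcal H^*=-\partial_t+\Delta$. Let $\Gamma$ be the heat kernel, extended by zero to $t\le0$. Thus $\mathcal H^*\Gamma=-\delta_0$ and $0\le\Gamma\le C\|z\|^{-d}$.

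We use three standard estimates for $w\in\mathcal W$; see [13, 15] for the linear theory. The first is the interior estimate: for $1\le s<s'\le2$,

$$\int_{Q_s}\big(|\mathcal Dw|^2+|Dw|^2\big)\le C\int_{Q_{s'}}|\mathcal Hw|^2+\frac C{(s'-s)^4}\int_{Q_{s'}}|w|^2.\tag{4}$$

The second is obtained by splitting $w$ into a heat potential and a caloric function: for $\rho\le r$,

$$[|\mathcal Dw|^2]_{Q_\rho}\le C[|\mathcal Dw|^2]_{Q_r}+C(r/\rho)^{d+2}[|\mathcal Hw|^2]_{Q_r}.\tag{5}$$

The third is the Sobolev–Poincaré inequality. Put $\ell_r(x)=[w]_{Q_r}+[Dw]_{Q_r}x$. For some $q=q(d)>2$,

$$[|w-\ell_r|^q]_{Q_r}^{1/q}+r\,[|Dw-D\ell_r|^2]_{Q_r}^{1/2}\le Cr^2[|\mathcal Dw|^2]_{Q_r}^{1/2}.\tag{6}$$

Differential inequalities are understood in the sense of distributions. If $v,e\in L^1$, then by mollification the inequality $\mathcal Hv\ge e$ may be tested against any nonnegative continuous function with compact support whose image under $\mathcal H^*$ is bounded.

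The first lemma is the analytic form of the subdifferential inequality used in [19].

**Lemma 6.** *Let $Q$ be a cylinder, $u\in\mathcal W(Q)$ and $f\in L^2(Q)$. Suppose that $g:=\mathcal Hu+f\in\partial\varphi(u)$ a.e. Then $\Phi=\varphi(u)$ is integrable,*

$$\int_Q|\Phi-[\Phi]_Q|\le4\|g\|_{L^2(Q)}\|u\|_{L^2(Q)},\tag{7}$$

*and, for every $c\in\mathbb R$,*

$$\mathcal H\Phi\ge\tfrac12|g|^2-\tfrac12|f|^2,\qquad \mathcal H(\Phi-c)^+\ge-\tfrac12|f|^2 .\tag{8}$$

**Proof.** For almost every $z$ and every $z'$,

$$\Phi(z')\ge\Phi(z)+\langle g(z),u(z')-u(z)\rangle .\tag{9}$$

Hence $|\Phi(z)-\Phi(z')|\le(|g(z)|+|g(z')|)\,|u(z)-u(z')|$ for a.e. pair. This gives the integrability and (7).

Now add the inequalities (9) for $z'=(t+s^2,x)$ and for the $2d$ points $z'=(t,x\pm se_i)$. Divide by $s^2$ and let $s\to0$. The difference quotients of $u$ converge in $L^2_{\rm loc}$, so $\mathcal H\Phi\ge\langle g,\mathcal Hu\rangle=\langle g,g-f\rangle$. The same argument applies to the convex function $(\varphi-c)^+$ with its subgradient $\mathbf 1_{\{\Phi>c\}}g$. Both parts of (8) follow. $\square$

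**Lemma 7.** *Let $v,e\in L^1(Q_r)$ be nonnegative, with $\mathcal Hv\ge-e$. Let $0<\eta\le1/4$ and $R_r=(\eta^2r^2,r^2)\times B_r$. There is $C_0=C_0(d)$ such that, for $0<\rho\le\eta r$,*

$$[v]_{Q_\rho}\le C_0\Big(\eta^2[v]_{Q_r}+[v]_{R_r}+\int_{Q_r}\|z\|^{-d}e\Big).$$

**Proof.** By scaling we take $r=1$. The function $\Psi=|Q_\rho|^{-1}\Gamma*\mathbf 1_{Q_\rho}$ satisfies $0\le\Psi\le C\|z\|^{-d}$ and vanishes for $t\le-\eta^2$. Choose $\zeta\in C_c^\infty(Q_1;[0,1])$ with $\zeta=1$ on $Q_{1/2}$. Then

$$\mathcal H^*(\zeta\Psi)=-|Q_\rho|^{-1}\mathbf 1_{Q_\rho}+\Xi,\qquad \Xi=\Psi\,\mathcal H^*\zeta+2\langle D\zeta,D\Psi\rangle .$$

On $Q_1\setminus Q_{1/2}$, all derivatives of $\Psi$ are bounded uniformly in $\rho$. Hence $|\Xi|\le C(t+\eta^2)^+\le C\eta^2+C\mathbf 1_{R_1}$ on $Q_1$. It remains to test $\mathcal Hv\ge-e$ against $\zeta\Psi$. $\square$

The next lemma is the mean value formula of N.A. Watson [21], with the kernel made bounded by L.P. Kuptsov's device of adding variables [14].

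**Lemma 8.** *There are an open set $E\Subset Q_{1/2}$ and functions $\psi,\kappa$, continuous and positive on $E$ and zero elsewhere, with the following properties. Put $\psi_r(z)=r^{-d}\psi(r^{-1}\circ z)$ and $\kappa_r(z)=r^{-d-2}\kappa(r^{-1}\circ z)$.*

(a) *The function $\kappa$ is bounded and even in $x$, $\int\kappa=1$, and $\psi_r\le\Gamma$.*

(b) *Every compact subset of $\{t>0\}$ is mapped into $E$ by $z\mapsto c\circ z$, for all small $c>0$.*

(c) *Let $v,e_1,e_2\in L^1(Q_r)$, with $e_1,e_2\ge0$, $\mathcal Hv\ge e_1-e_2$, and $[|v|]_{Q_\rho}\to0$ as $\rho\to0$. Then*
$$\int\psi_re_1\le\int\kappa_rv+\int\psi_re_2 .$$
*In particular, $\int\kappa_rv=\int\psi_r\mathcal Hv$ if $\mathcal Hv$ and $\psi_r\mathcal Hv$ are integrable.*

**Proof.** Let $n=d+3$, and let $\Gamma_n(t,x,y)$ be the heat kernel of $\mathbb R^d\times\mathbb R^3$. For a small $t_0>0$, set $\lambda=(4\pi t_0)^{-n/2}$ and $\beta_\lambda(s)=\int_0^s(1-\lambda/\tau)^+d\tau$. Define

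$$\psi=\int_{\mathbb R^3}\beta_\lambda(\Gamma_n)\,dy,\qquad \kappa=\lambda\int_{\mathbb R^3}\mathbf 1_{\{\Gamma_n>\lambda\}}\frac{|x|^2+|y|^2}{4t^2}\,dy .$$

These functions are positive exactly on $E=\{0<t<t_0,\ |x|^2<2nt\log(t_0/t)\}$, which gives (b). Also $\kappa\le Ct^{-2}(t\log(t_0/t))^{5/2}\le C$.

The function $\psi_r$ is obtained by replacing $\lambda$ with $\lambda r^{-n}$. Hence $\psi_r\le\Gamma$, and $\psi_r$ decreases to zero as $r\downarrow0$.

For $t>0$, the chain rule gives $\mathcal H^*\psi=\kappa$. By scaling, $\int\psi(t,x)\,dx\to1$ as $t\downarrow0$. Thus $\mathcal H^*\psi=\kappa-\delta_0$, and in particular $\int\kappa=1$.

For $\rho<r$, the function $\psi_r-\psi_\rho=\Gamma*(\kappa_\rho-\kappa_r)$ is therefore an admissible test function. Testing against it and letting $\rho\to0$ gives (c), by monotone convergence. $\square$

The following lemma is where the finite dimension of the target is used.

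**Lemma 9.** *Let $\alpha_j\in\mathbb R^k$, and let $(G_j,V_j)$, $j\ge0$, be independent pairs of random vectors in $\mathbb R^k$. Suppose that, for some $B,\theta>0$ and $q>2$, we have $\|G_j\|_{L^2}+\|V_j\|_{L^q}\le B$ for all $j$, and*

$$\langle\alpha_i,\alpha_j\rangle\le B2^{-\theta(i-j)},\qquad \mathbb E|\langle G_i,V_j\rangle|\le B\big(2^{-\theta(i-j)}+|\alpha_j|\big)\qquad\text{for }i>j.\tag{10}$$

*Then $\sum_j\mathbb E|\langle G_j,V_j\rangle|\le C(k,B,\theta,q)$.*

**Proof.** Put $\varepsilon_j=\mathbb E|\langle G_j,V_j\rangle|\le B^2$, and let $0<\delta<1$.

Cover the unit sphere by finitely many sets, within each of which all scalar products are at least $1/2$. If $|\alpha_i|,|\alpha_j|>\delta$, $i\neq j$, and the directions of $\alpha_i,\alpha_j$ lie in the same set, then $\delta^2/2\le B2^{-\theta|i-j|}$. Therefore

$$\#\{j:|\alpha_j|>\delta\}\le C\log(2/\delta).\tag{11}$$

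Let $I$ be a set of $k+1$ indices, with $|\alpha_j|\le\delta$ for all $j\in I$ and with mutual distances at least $\theta^{-1}\log_2(1/\delta)$. The matrix $(\langle G_i,V_j\rangle)_{i,j\in I}$ has rank at most $k$, so its determinant vanishes. Expanding it and using independence, we get

$$\prod_{j\in I}\varepsilon_j\le\sum_{\pi\ne\mathrm{id}}\mathbb ET_\pi,\qquad T_\pi=\prod_{i\in I}|\langle G_i,V_{\pi(i)}\rangle|,$$

where $\pi$ runs over the permutations of $I$.

Each $\pi\ne\mathrm{id}$ has an index $i$ with $j:=\pi(i)<i$. Then

$$T_\pi\le|\langle G_i,V_j\rangle|\,T',\qquad T'=\prod_{l\in I\setminus\{i\}}|G_l|\prod_{l\in I\setminus\{j\}}|V_l| .$$

By independence $\mathbb ET'\le C$. So (10) and the Cauchy–Schwarz inequality give $\mathbb ET_\pi^{1/2}\le C\delta^{1/2}$. We also have $T_\pi\le\prod_{l\in I}|G_l||V_l|$, whence $\mathbb ET_\pi^s\le C$, where $1/s=1/2+1/q<1$. Interpolating between these two moments, we obtain $\mathbb ET_\pi\le C\delta^\mu$ with $\mu=\mu(q)>0$. Thus

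$$\min_{j\in I}\varepsilon_j\le C_1\delta^\nu,\qquad \nu=\mu/(k+1).$$

It follows that $\{j:\varepsilon_j>C_1\delta^\nu,\ |\alpha_j|\le\delta\}$ contains no $k+1$ indices with the above separation. Together with (11), this gives

$$\#\{j:\varepsilon_j>C_1\delta^\nu\}\le C\log(2/\delta).$$

Hence $\sum_j\varepsilon_j=\int_0^{B^2}\#\{j:\varepsilon_j>\tau\}\,d\tau\le C$. $\square$

### 3.2. The estimate at one point

**Proposition 10.** *In the setting of Lemma 6, let $Q=Q_1$, $\varphi(0)=0$ and $0<\theta\le1/2$. Suppose that*

$$\|u\|_{\mathcal W(Q_1)}\le1,\qquad [|f|^2]_{Q_r}\le r^{2\theta-1}\quad(0<r\le1),\qquad \lim_{r\to0}\,[|u|+|\Phi|]_{Q_r}=0 .$$

*Then, for $0<r\le1$,*

$$r^{-1}[|\Phi|]_{Q_r}+r\,[|\mathcal Du|^2]_{Q_r}\le C(d,k,\theta).$$

**Proof.** It suffices to treat the radii $r_j=2^{-j}$, $j\ge0$. All radii below are of this form. Summing over dyadic shells, we have

$$\int_{Q_r}\|z\|^{-d}|f|^2\le Cr^{1+2\theta}.\tag{12}$$

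Fix a dyadic $\eta\le1/4$ with $C_0\eta\le1/2$, and let $R_r$ be as in Lemma 7. Define

$$S(r)=r^{-1}[\Phi^+]_{R_r},\qquad M(r)=1+\max_{r\le\rho\le1}S(\rho),\qquad \Phi^*=\langle g,u\rangle-\Phi .$$

The function $M$ is nonincreasing, and $\Phi^*\ge0$ because $\varphi(0)=0$. We first control the quantities of interest by $M$, and then show that $M$ is bounded.

*Step 1. The positive part of $\Phi$.* Let $\bar\Phi=[\Phi]_{Q_1}$. By (7), $\|\Phi-\bar\Phi\|_{L^1(Q_1)}\le C$. Since $\Phi\le\langle g,u\rangle$, we have $\bar\Phi\le C$. Lemma 7 applied to $(\Phi-\bar\Phi)^+$, with $r=1$ and $\rho\to0$, gives $-\bar\Phi\le C$. So $\|\Phi\|_{L^1(Q_1)}\le C$. This settles the estimates below for radii bounded away from zero.

Put $P(r)=r^{-1}[\Phi^+]_{Q_r}$. By Lemma 7, (8) and (12),

$$P(\eta r)\le\tfrac12P(r)+CM(r).$$

By induction, $P(r)\le CM(r)$. A second use of Lemma 7 gives

$$[\Phi^+]_{Q_\rho}\le CrM(r)\qquad\text{for all }\rho\le r.\tag{13}$$

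In particular $\rho S(\rho)\le CrM(r)$ for $\rho\le r$, and consequently

$$\rho M(\rho)\le CrM(r)\qquad\text{for all }\rho\le r.\tag{14}$$

*Step 2. The energy.* Lemma 8(c), together with (8), (12) and (13), yields

$$\int\psi_r|g|^2+\int\kappa_r|\Phi|\le CrM(r).\tag{15}$$

By Lemma 8(b), we can fix $c=2^{-J}\le1/4$ such that the closure of $R_c\cup R_{2c}$ lies in $E$. For $r\le c$,

$$\psi_{r/c}\ge C^{-1}r^{-d}\quad\text{and}\quad\kappa_{r/c}\ge C^{-1}r^{-d-2}\qquad\text{on }R_r\cup R_{2r}.\tag{16}$$

Hence $r^{-1}[|\Phi|]_{R_r}+r[|g|^2]_{R_r}\le CM(r)$ for every $r$.

We now pass from $R_r$ to $Q_r$. Put $N(r)=r[|\mathcal Du|^2]_{Q_r}$. For a.e. $(t,x)\in Q_r$ and $(s,x)\in R_r$, inequality (9) gives

$$\Phi^-(t,x)\le|\Phi(s,x)|+|g(s,x)|\int_{-r^2}^{r^2}|\partial_tu(\tau,x)|\,d\tau .$$

Averaging and using (13), we obtain

$$r^{-1}[|\Phi|]_{Q_r}\le CM(r)+C\sqrt{M(r)N(r)} .$$

Testing the first inequality of (8) against a cutoff function gives the same bound for $r[|g|^2]_{Q_{r/2}}$, hence for $r[|\mathcal Hu|^2]_{Q_{r/2}}$. By (5), for dyadic $\tau\le1/2$,

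$$N(\tau r)\le C\tau N(r)+C\tau^{-d-1}\big(M(r)+\sqrt{M(r)N(r)}\big).$$

Fix $\tau$ with $C\tau\le1/4$. Young's inequality gives $N(\tau r)\le\frac12N(r)+CM(r)$, so $N\le CM$ by induction. We have proved that

$$r^{-1}[|\Phi|]_{Q_r}+r\,[|\mathcal Du|^2+|g|^2]_{Q_r}\le CM(r).\tag{17}$$

It remains to bound $M$.

*Step 3. The defect of convexity.* Let $m(r)=\int\kappa_ru$. Since $\int\psi_r\le Cr^2$, Lemma 8(c), (12) and (15) show that

$$m(r)=\int\psi_r(g-f),\qquad \Big|\int\psi_rf\Big|\le Cr^{3/2+\theta},\qquad |m(r)|\le Cr^{3/2}M(r)^{1/2}.\tag{18}$$

On $Q_{1/2}$, define the second difference

$$V(z)=u(2\circ z)-2u(z).$$

Let $r\le1/2$, and let $\ell=\ell_{2r}$ be the affine function of $x$ associated with $u$ in (6). Since $\kappa$ is even in $x$,

$$V(z)=(u-\ell)(2\circ z)-2(u-\ell)(z)-\ell(0),\qquad \ell(0)=m(2r)-\int\kappa_{2r}(u-\ell).$$

From (6), (17) and (18) we deduce that

$$[|V|^q]_{Q_r}^{1/q}\le Cr^{3/2}M(r)^{1/2}.\tag{19}$$

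Taking $z'=2\circ z$ in (9), we get

$$2\Phi(z)+\Phi^*(z)\le\Phi(2\circ z)+|\langle g(z),V(z)\rangle| .\tag{20}$$

This inequality has two consequences. First, by (17) and (19),

$$[\Phi^*]_{Q_r}\le CrM(r).\tag{21}$$

Second, dropping $\Phi^*$, taking positive parts and averaging over $R_r$, we find

$$S(r)\le S(2r)+\tfrac12\varepsilon(r)M(r),\qquad\text{where }\ \varepsilon(r)=\frac{[|\langle g,V\rangle|]_{R_r}}{rM(r)} .$$

Since $M(r)\le CM(2r)$ by (14), it follows that

$$M(r)\le\big(1+C\varepsilon(r)\big)M(2r).\tag{22}$$

It is therefore enough to prove that $\sum_{j\ge J}\varepsilon(r_j)\le C$.

*Step 4. Comparison of two scales.* Let $\rho<r$. Inequality (9) can be written as

$$\Pi(z,z'):=\Phi^*(z)+\Phi(z')-\langle g(z),u(z')\rangle\ge0 .\tag{23}$$

By (21) and (14), $[\Phi^*]_{Q_s}\le CrM(r)$ for all $s\le\rho$. Summing over dyadic shells gives $\int\psi_\rho\Phi^*\le C\rho^2rM(r)$. We integrate (23) against $\psi_\rho(z)\kappa_r(z')$ and use (15) and (18):

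$$\langle m(\rho),m(r)\rangle\le C\rho^2rM(r)+C\rho^{3/2+\theta}r^{3/2}M(r)^{1/2}.$$

Put $\alpha_j=r_j^{-3/2}M(r_j)^{-1/2}m(r_j)$. Since $M(\rho)\ge M(r)\ge1$, we obtain

$$\langle\alpha_i,\alpha_j\rangle\le C2^{-(i-j)/2}+C2^{-\theta i}\le C2^{-\theta(i-j)}\qquad(i>j).\tag{24}$$

Next let $\rho<r\le c$. Because $\Pi\ge0$, we have $|\langle g(z),u(z')\rangle|\le\Pi(z,z')+\Phi^*(z)+|\Phi(z')|$. Integrating against $\kappa_{r/c}(z')$ and using (15), we get

$$\int\kappa_{r/c}(z')\,|\langle g(z),u(z')\rangle|\,dz'\le CrM(r)+2\Phi^*(z)+|g(z)|\,|m(r/c)| .$$

By (16), the mean of $|\langle g(z),V(\cdot)\rangle|$ over $R_r$ is at most $C$ times the left-hand side. We average over $z\in R_\rho$ and use (17), (21) and (14):

$$\big[|\langle g(z),V(z')\rangle|\big]_{R_\rho\times R_r}\le CrM(r)+C\big(M(\rho)/\rho\big)^{1/2}|m(r/c)| .\tag{25}$$

For $j\ge J$, let $\xi_j$ be independent random points, with $\xi_j$ uniformly distributed in $R_{r_j}$. Set

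$$G_j=r_j^{1/2}M(r_j)^{-1/2}g(\xi_j),\qquad V_j=r_j^{-3/2}M(r_j)^{-1/2}V(\xi_j).$$

Then $\mathbb E|\langle G_j,V_j\rangle|=\varepsilon(r_j)$. By (17) and (19), $\|G_j\|_{L^2}+\|V_j\|_{L^q}\le C$. By (25),

$$\mathbb E|\langle G_i,V_j\rangle|\le C\big(2^{-(i-j)/2}+|\alpha_{j-J}|\big)\qquad(i>j\ge J).$$

In view of (24), Lemma 9 applies to $(\alpha_j,G_{j+J},V_{j+J})_{j\ge0}$. It gives $\sum_{j\ge J}\varepsilon(r_j)\le C$. By (22), $M$ is bounded, and (17) completes the proof. $\square$

### 3.3. Proof of Theorem 2

We may assume that $K>0$. Decreasing $\theta$, we may also assume that $\theta\le\frac12-\frac{d+2}p$.

Let $\varepsilon\in(0,1)$, to be chosen below. For $z_0=(t_0,x_0)\in Q_{3/4}$, replace $u$ by

$$u\big(t_0+r_0^2t,\ x_0+r_0\,a(z_0)^{1/2}x\big)$$

and $\varphi$ by $r_0^2\varphi$. If $r_0$ is small, depending on $\varepsilon$ but not on $z_0$, the new map belongs to $\mathcal W(Q_2)$ and satisfies

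$$g:=\mathcal Hu+f\in\partial\varphi(u),\qquad |f|\le F_1+\varepsilon\big(|Du|+\|z\|^\theta|D^2u|\big).\tag{26}$$

Here $F_1$ is the rescaled $F_0$, and $K_1:=\|u\|_{L^2(Q_2)}+\|F_1\|_{L^p(Q_2)}\le C_\varepsilon K$. Until $\varepsilon$ is fixed, constants without a subscript do not depend on it.

*Step 1. The $L^2$ estimate.* Let $\mathcal E(s)=\int_{Q_s}(|\mathcal Du|^2+|Du|^2)$. Take $1\le s<s'\le2$ and $s''=(s+s')/2$. By (26) and (7),

$$\int_{Q_{s'}}|f|^2\le CK_1^2+C\varepsilon^2\mathcal E(s'),\qquad \int_{Q_{s'}}|\Phi-[\Phi]_{Q_{s'}}|\le CK_1\big(K_1+\mathcal E(s')^{1/2}\big).$$

Testing (8) against a cutoff function, we get

$$\int_{Q_{s''}}|g|^2\le C\varepsilon^2\mathcal E(s')+\frac{CK_1}{(s'-s)^2}\big(K_1+\mathcal E(s')^{1/2}\big).$$

For small $\varepsilon$, (4) and Young's inequality give

$$\mathcal E(s)\le\tfrac12\mathcal E(s')+C(s'-s)^{-4}K_1^2 .$$

The usual iteration [10, Lemma 6.1] removes the first term on the right. Thus $\|u\|_{\mathcal W(Q_1)}\le CK_1$.

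*Step 2. The Morrey estimate.* Suppose that $z_0$ is a Lebesgue point, with respect to parabolic cylinders, of $u$, $\varphi(u)$ and $|\mathcal Du|^2$. Almost every point has this property. Then

$$N_*^2:=\sup_{0<r\le1}r\,[|\mathcal Du|^2]_{Q_r}<\infty .$$

By (6), $|\ell_{r/2}(0)-\ell_r(0)|+r|D\ell_{r/2}-D\ell_r|\le Cr^{3/2}N_*$. We sum these inequalities, starting from radius $1$ for the gradient and from radius $\varepsilon$ for the value. This gives

$$[|Du|^2]_{Q_r}^{1/2}\le C(K_1+N_*)\quad(0<r\le1),\qquad |u(0)|\le C_\varepsilon K_1+C\varepsilon N_* .$$

Using (26) and Hölder's inequality, we conclude that

$$\|u-u(0)\|_{\mathcal W(Q_1)}\le K_2,\qquad [|f|^2]_{Q_r}\le K_2^2\,r^{2\theta-1},\qquad\text{with }K_2=C_\varepsilon K_1+C\varepsilon N_* .$$

Apply Proposition 10 to the map $(u-u(0))/K_2$ and the convex function

$$y\mapsto K_2^{-2}\big(\varphi(u(0)+K_2y)-\varphi(u(0))\big).$$

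We obtain

$$N_*^2+\sup_{0<r\le1}r^{-1}[|\Phi-\Phi(0)|]_{Q_r}\le C_\varepsilon K_1^2+C\varepsilon^2N_*^2 .$$

Now fix $\varepsilon$ so that Step 1 applies and $C\varepsilon^2\le1/2$. The last term is then absorbed.

*Step 3. Conclusion.* Return to the original variables. There is $\bar r>0$, depending only on $d,k,\Lambda,\theta,p$, such that for $r\le\bar r$,

$$r\,[|\mathcal Du|^2]_{Q_r(z_0)}+r^{-1}\big[|\Phi-[\Phi]_{Q_r(z_0)}|\big]_{Q_r(z_0)}\le CK^2 .$$

This holds for a.e. $z_0\in Q_{3/4}$, hence for all of them, because the left-hand side is continuous in $z_0$. Assertion (a) follows, with a covering argument when $r>\bar r$.

By (6), on each $Q_r(z_0)$ the map $u$ is within $CKr^{3/2}$ of an affine function of $x$, in quadratic mean. Campanato's characterization of parabolic Hölder spaces, together with Step 1, gives (b). It also shows that $\Phi$ agrees a.e. with a function $\tilde\Phi$ which is $CK^2$-Lipschitz with respect to $\|\cdot\|$.

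It remains to check that $\varphi(u(z))=\tilde\Phi(z)$ at every $z\in Q_{1/2}$. Lower semicontinuity gives $\varphi(u(z))\le\tilde\Phi(z)$. Let $g$ now denote the left-hand side of (2). Averaging the subgradient inequality over $Q_r(z)$ and using (a) and (b), we get

$$\varphi(u(z))\ge[\Phi]_{Q_r(z)}-\big[|g|\,|u-u(z)|\big]_{Q_r(z)}\ge\tilde\Phi(z)-CK^2r^{1/2}.$$

Letting $r\to0$ proves (c). $\square$

## 4. Proof of the optimality theorem

We construct first the curve traced by $u$, then $\varphi$, and finally the parametrization of the curve.

For $j\ge4$, choose $0<l_j\le2^{-j^2}$ so small that $j\,\omega(2l_j)\le(2^{-j}l_j)^{1/2}$. Put

$$I_j=[2^{-j},2^{-j}+l_j],\qquad N_j=(2^{-j}/l_j)^{1/2}.$$

Then $N_j\ge8$, $N_j^2l_j=2^{-j}$ and $N_jl_j\le2^{-j-3}$. Let $\varrho=N_j$ on $I_j$, $\varrho=-1$ on the rest of $[0,1/8]$, and $\varrho=0$ elsewhere. We have $|\varrho|\le\varrho^2$ and $\int\varrho^2\le1/4$.

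We claim that every interval $I$ which meets $I_j$ satisfies

$$N_j\int_I\varrho\le\int_I\varrho^2 .\tag{27}$$

This is clear if $I$ meets no other $I_i$. Otherwise, let $i$ be the least index such that $I$ meets $I_i$. Then $I$ contains the gap between $I_{i+1}$ and $I_i$, whose length is at least $2^{-i-2}$. On the other hand, $\int_I\varrho^+\le\sum_{n\ge i}2^{-n-3}=2^{-i-2}$. So $\int_I\varrho\le0$, and (27) holds.

Define $w$ and $\Psi$ on $\mathbb R$ by

$$w''=\varrho,\qquad \Psi''=2\varrho^2,\qquad w(0)=w'(0)=\Psi'(0)=0,\qquad \Psi(0)=\tfrac12 .$$

Set

$$v=\Big(\frac{2\Psi}{1+w'^2}\Big)^{1/2},\qquad \lambda=\frac{\varrho v^2+w'\Psi'}{1+w'^2}.$$

We have $|w'|\le1/4$, $0\le\Psi'\le1/2$ and $\Psi\ge1/2$ everywhere, and $16/17\le v^2\le9/8$ on $[0,1/8]$. Hence $0<\lambda\le2N_j$ on $I_j$, and $|\lambda|\le2$ outside $\bigcup_jI_j$. By (27) and the inequality $|\varrho|\le\varrho^2$,

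$$\int_I\big(\Psi''-\lambda(\xi)w''\big)\ge0\qquad\text{for every interval }I\text{ with endpoint }\xi .$$

So the function $\Psi-\lambda(\xi)w$ lies above its tangent at $\xi$. With

$$\gamma(\xi)=(\xi,w(\xi)),\qquad G=(\Psi'-\lambda w',\ \lambda),$$

this reads

$$\Psi(\eta)\ge\Psi(\xi)+\langle G(\xi),\gamma(\eta)-\gamma(\xi)\rangle\qquad\text{for all }\xi,\eta\in\mathbb R .$$

Consequently, the function

$$\varphi(y)=\sup_{\xi\in\mathbb R}\big\{\Psi(\xi)+\langle G(\xi),y-\gamma(\xi)\rangle\big\}$$

satisfies (H.3), with $\varphi(\gamma(\xi))=\Psi(\xi)$ and $G(\xi)\in\partial\varphi(\gamma(\xi))$.

The function $v$ is continuous, bounded away from zero and of sublinear growth. So the solution of $\xi'=v(\xi)$, $\xi(0)=0$, is a $C^1$ diffeomorphism of $\mathbb R$. Put $u(x)=\gamma(\xi(x))$. Then $u\in H^2_{\rm loc}$, $u'=v\,(1,w')$ and $|u'|^2=2\Psi$. Differentiating these two relations gives, a.e.,

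$$\langle u'',(-w',1)\rangle=\varrho v^2,\qquad \langle u'',(1,w')\rangle=\Psi' .$$

The vector $G$ satisfies the same two equations. Therefore $u''=G(\xi)\in\partial\varphi(u)$ a.e.

The intervals $\xi^{-1}(I_j)$ accumulate at $0$, and their lengths lie between $l_j/2$ and $2l_j$. Across the $j$th one, the ratio $u_2'/u_1'=w'$ increases by $N_jl_j\ge j\,\omega(2l_j)$. Since $u_1'$ is bounded away from zero, $u'$ has no modulus $C\omega$ near $0$. On the same interval $|u''|\ge N_j/2$. For $s>2$,

$$N_j^sl_j=2^{-js/2}\,l_j^{1-s/2}\to\infty,$$

so $u''\notin L^s$ near $0$. $\square$

***Remark 11.*** This example occurs in the setting of Theorem 5. Take $b=0$, $\sigma=\sqrt2$, $f=0$ and $h=u$. Since $u''\in L^2+L^\infty$ and $\varphi(u)=|u'|^2/2$, condition (H.6) holds. By Itô's formula, $(u(X),\sqrt2\,u'(X),u''(X))$ solves (3). It is square integrable because the expected occupation density of one-dimensional Brownian motion up to time $T$ is bounded.

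## 5. Proof of the theorem on convex constraints

### 5.1. The estimate

We follow the quadratic part of $u$ across dyadic scales. This device goes back to J. Andersson, E. Lindgren and H. Shahgholian [1], and is also used in [5].

After rescaling $u$, $F$ and $\mathcal C$, we may assume that $\|u\|_{L^2}+\|F\|_{C^\theta}\le1$. Let $g=\mathcal Hu+F$. Since $\Phi=0$, inequality (8) gives $|g|\le|F|\le1$. Thus $|\mathcal Hu|\le2$. By the linear theory, $u$ is continuous and $D^2u$ has bounded mean oscillation:

$$\big[|D^2u-[D^2u]_{Q_r(z_0)}|^2\big]_{Q_r(z_0)}\le C\qquad(z_0\in Q_{3/4},\ r\le1/8).\tag{28}$$

Translate such a point $z_0$ to the origin, and let $r\le1/16$ be dyadic. With $\zeta$ as in the proof of Lemma 7, the function $\chi=\mathcal H^*(\zeta\Gamma)+\delta_0$ belongs to $C_c^\infty(Q_1)$ and has integral one. Let $\chi_r$ be scaled like $\kappa_r$, and put

$$P_{ij}(r)=\int\chi_r\,\partial_{ij}u\in\mathbb R^k .$$

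We have $\chi_r-\chi_{r/2}=\mathcal H^*\Theta_r$, where

$$\Theta_r(z)=\big(\zeta(r^{-1}\circ z)-\zeta((2/r)\circ z)\big)\Gamma(z).$$

This function belongs to $C_c^\infty(Q_r)$ and satisfies $|D^2\Theta_r|\le Cr^{-d-2}$. Integrating by parts, and using $\int\partial_{ij}\Theta_r=0$, we get

$$P_{ij}(r)-P_{ij}(r/2)=\int g\,\partial_{ij}\Theta_r+O(r^\theta).\tag{29}$$

In particular these increments are bounded, and $|P(r)|\le C\log(1/r)$.

For a.e. $z\in Q_r$, the function $v=\langle g(z),u(z)-u\rangle$ is nonnegative, vanishes at $z$, and satisfies $|\mathcal Hv|\le2$. By Lemma 8(c), $\int\kappa_r(\cdot-z)\,v\le Cr^2$. Fix a smooth probability density $\beta$ with compact support in $E$, and scale it like $\kappa$. Since $|D^2\beta|\le C\kappa$ and $v\ge0$,

$$\Big|\int\beta_r(\cdot-z)\,\partial_{ij}v\Big|\le C .$$

By (28), the vector $\int\beta_r(\cdot-z)\,\partial_{ij}u$ differs from $P_{ij}(r)$ by at most $C$. Hence

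$$|\langle g(z),P_{ij}(r)\rangle|\le C\qquad\text{for a.e. }z\in Q_r .$$

Combining this with (29), we find

$$|P(r/2)|^2\le|P(r)|^2+C+Cr^\theta|P(r)|\le|P(r)|^2+C .$$

Therefore $|P(r)|^2\le C\log(1/r)$. By (28) and the identity $\partial_tu=\mathcal Hu-\Delta u$,

$$[|\mathcal Du|^2]_{Q_r(z_0)}\le C\log(1/r).$$

By (6), the mean oscillation of $Du$ on $Q_r(z_0)$ is at most $Cr\sqrt{\log(1/r)}$. Summing over dyadic scales gives the stated modulus of continuity.

### 5.2. The example

Identify $\mathbb R^2$ with $\mathbb C$. For $0<|x|\le1$ and a small $\varepsilon>0$, put

$$L(x)=\log(e/|x|),\qquad w(x)=\varepsilon x^2L(x)^{1/2},\qquad \nu=\Delta w,$$

and let $w(0)=0$. Since $x^2$ is harmonic, every term of $\nu$ contains a derivative of $L^{1/2}$. Hence

$$|x|^{-1}|Dw|+|D^2w|\le C\varepsilon L^{1/2},\qquad |\nu|+|x|\,|D\nu|\le C\varepsilon L^{-1/2}.\tag{30}$$

Define, with values in $\mathbb R^2\times\mathbb R^2\times\mathbb R$,

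$$u=(x,\ w,\ |x|^2),\qquad F=\big(2x-(Dw)^*\nu,\ 0,\ -5\big).$$

By (30), $F$ is Lipschitz and $u\in H^2(B_1)$. The vector $g=\Delta u+F=(2x-(Dw)^*\nu,\ \nu,\ -1)$ satisfies

$$\langle g(x),u(y)-u(x)\rangle=\big\langle\nu(x),\,w(y)-w(x)-Dw(x)(y-x)\big\rangle-|y-x|^2 .$$

The integral $\int_0^1\log|1-s\tau|\,ds$ is bounded below uniformly in $\tau\ge0$. Taking $\tau=|y-x|/|x|$, we get

$$\int_0^1L(x+s(y-x))\,ds\le L(x)+C\le CL(x).$$

By Taylor's formula, (30) and Jensen's inequality,

$$\langle g(x),u(y)-u(x)\rangle\le(C\varepsilon^2-1)|y-x|^2\le0$$

for all $y\in\bar B_1$, provided $\varepsilon$ is small. Thus, for $x\ne0$, the vector $g(x)$ is normal at $u(x)$ to the convex hull $\mathcal C$ of $u(\bar B_1)$. So $u$ solves (2). Finally, $Dw(0)=0$, while the angular derivative gives $|Dw(x)|\ge2\varepsilon|x|L(x)^{1/2}$. $\square$

## 6. Proof of the representation theorem

We use the penalization of [19], localized to a cylinder $Q\Subset\mathcal O$. Let $\varphi_\varepsilon$, $0<\varepsilon\le1$, be the Moreau–Yosida approximation of $\varphi$. Its gradient is Lipschitz, and $\nabla\varphi_\varepsilon(v)\in\partial\varphi(v-\varepsilon\nabla\varphi_\varepsilon(v))$; see [3]. By monotonicity, for $y^*\in\partial\varphi(y)$,

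$$\langle v-y,\nabla\varphi_\varepsilon(v)-y^*\rangle\ge\varepsilon\langle\nabla\varphi_\varepsilon(v),\nabla\varphi_\varepsilon(v)-y^*\rangle\ge-\frac\varepsilon4|y^*|^2 .\tag{31}$$

The function $\bar f(z)=f(z,u(z))$ is continuous on $\bar Q$, and $\mathcal L_t$ is uniformly elliptic there. The linear theory and Picard iteration give a solution $u_\varepsilon\in C(\bar Q)$ of

$$\partial_tu_\varepsilon+\mathcal L_tu_\varepsilon+\bar f=\nabla\varphi_\varepsilon(u_\varepsilon)\qquad\text{in }Q,$$

equal to $u$ on the lateral and terminal boundary. Its derivatives $\partial_tu_\varepsilon$ and $D^2u_\varepsilon$ lie in $L^s_{\rm loc}(Q)$ for every finite $s$.

Fix $y_0$ and $y_0^*\in\partial\varphi(y_0)$. By (31), the function $w=|u_\varepsilon-y_0|^2$ satisfies $\partial_tw+\mathcal L_tw\ge-C-w$. By the maximum principle, $u_\varepsilon$ is bounded uniformly in $\varepsilon$. Theorem 2 applies on interior cylinders, after rescaling, with $a=\frac12\sigma\sigma^*$ and $F=\bar f+Du_\varepsilon\,b$. It bounds $u_\varepsilon$ in $\mathcal W_{\rm loc}(Q)$, and $u_\varepsilon,Du_\varepsilon$ in local Hölder norms, uniformly in $\varepsilon$.

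We now identify the limit. Let $(X,Y,Z,U)$ start from $(t,x)$. For $t'\in[t,T)$, let $A=\{(t',X_{t'})\in Q\}$, and let $\tau$ be the first time $s\ge t'$ at which $(s,X_s)\notin Q$. On $A$, the process $\Delta_s=u_\varepsilon(s,X_s)-Y_s$ is bounded on $[t',\tau]$ and vanishes at $\tau$. By the Itô–Krylov formula and (3),

$$d\Delta_s=\big(\nabla\varphi_\varepsilon(u_\varepsilon(s,X_s))-U_s\big)\,ds+\big((Du_\varepsilon\,\sigma)(s,X_s)-Z_s\big)\,dW_s .$$

Apply Itô's formula to $|\Delta_s|^2$, localize, and use (31). This gives

$$\mathbb E\,\mathbf 1_A\Big(|\Delta_{t'}|^2+\int_{t'}^\tau|(Du_\varepsilon\,\sigma)(s,X_s)-Z_s|^2\,ds\Big)\le\frac\varepsilon2\,\mathbb E\int_t^T|U_s|^2\,ds .\tag{32}$$

Taking $(t,x)\in Q$ and $t'=t$ shows that $u_\varepsilon\to u$ pointwise in $Q$. By the uniform bounds, $u_\varepsilon\to u$ and $Du_\varepsilon\to Du$ locally uniformly, and $u_\varepsilon\to u$ weakly in $\mathcal W_{\rm loc}(Q)$.

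Thus $g_\varepsilon=\nabla\varphi_\varepsilon(u_\varepsilon)$ converges weakly in $L^2_{\rm loc}$ to $g=\partial_tu+\mathcal L_tu+\bar f$, while $u_\varepsilon-\varepsilon g_\varepsilon$ converges strongly to $u$. The graph of a maximal monotone operator is closed under such convergence [3]. Hence $g\in\partial\varphi(u)$ a.e. in $Q$, and Theorem 2 applies to $u$ itself.

Finally, letting $\varepsilon\to0$ in (32) gives $Z_s=(Du\,\sigma)(s,X_s)$ a.e. on $A\cap\{t'\le s<\tau\}$. Countably many choices of $Q$ and $t'$ cover the set $\{s>t,\ (s,X_s)\in\mathcal O\}$. $\square$
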